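\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\Sol}{\mathrm{Sol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp entropy bounds and rigidity for stationary random manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the linear drift, entropy, and volume growth of every ergodic stationary random manifold satisfy $2\ell^2\le h\le \ell v$, and that every triple of non-negative numbers obeying these inequalities occurs. The lower bound improves that of Lessa by a factor of four. We then show that a reversible stationary random Hadamard manifold satisfies $h=2\ell^2$ if and only if it is a symmetric space. Without reversibility there are other extremal manifolds, which we characterize in pinched negative curvature.
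\end{abstract}

\section*{Introduction}

In 1986 Kaimanovich \cite{Kai86} showed that the entropy $h$ and the linear drift $\ell$ of Brownian motion on the universal cover of a compact negatively curved manifold satisfy $2\ell^2\le h$ (throughout, the generator of Brownian motion is $\Delta/2$). Ledrappier \cite{Led10} extended this to all regular covers of compact manifolds. In negative curvature equality characterizes the symmetric spaces, by the combined work of Foulon and Labourie \cite{FL92}, Benoist, Foulon and Labourie \cite{BFL92}, and Besson, Courtois and Gallot \cite{BCG95}. Ledrappier and Shu \cite{LS14}, using work of Zimmer \cite{Zim12}, proved the same for compact manifolds without focal points.

Lessa \cite{Les14} replaced the compact quotient by a statistical hypothesis. A stationary random manifold is a random pointed manifold of uniformly bounded geometry whose law does not change when the base point is moved by Brownian motion. Homogeneous manifolds and generic leaves of compact foliations are examples. His main theorem states that $\frac12\ell(M)^2\le h(M)\le \ell(M)v(M)$ in the ergodic case, where $v(M)$ is the volume growth. He obtained the constant $2$ only for Hadamard manifolds with pinched negative curvature and reversible Brownian motion \cite[Theorem 3.23]{Les14}. He left open whether it is valid in general, and whether the equality case is rigid.

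We answer both questions. By Theorem \ref{inequalities}, every ergodic stationary random manifold satisfies
\[2\ell(M)^2\le h(M)\le \ell(M)v(M),\]
and by Theorem \ref{range} there is no other relation between these three numbers. Theorem \ref{rigidity} says that for a reversible ergodic stationary random Hadamard manifold, with no pinching assumption,
\[h(M)=2\ell(M)^2\quad\text{if and only if}\quad M\text{ is a symmetric space.}\]
As far as we know this is new even for universal covers of non-compact manifolds of finite volume (see Corollary \ref{finitevolume}). Neither reversibility nor the curvature condition can be dropped (see Example \ref{examples}). In pinched negative curvature we also characterize equality without reversibility (Theorem \ref{pinched}). With no curvature condition we obtain a strong necessary condition for equality (Theorem \ref{measure}), but not a classification.

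The inequality has a short proof, based on Nash's comparison of entropy with the first moment \cite{Nas58}. Most of the work goes into rigidity. The theorems of \cite{FL92,BFL92,BCG95} concern compact manifolds, as does the recent preprint \cite{Ope26} on Katok's conjecture, so they are not available to us. We replace them by Theorem \ref{deterministic}, which assumes only recurrence of the geometry along geodesics. Its proof borrows ideas from these works and others, which we point out as they appear.

The first section deals with one fixed manifold. The second contains the results valid for stationary random manifolds of any curvature, and the third is devoted to random Hadamard manifolds.

\section{Entropy and horospheres on Riemannian manifolds}

This section contains two independent results. The first is an identity for the heat kernel (Lemma \ref{identity}), which is all that the sharp inequality requires. The second is a criterion for a Hadamard manifold to be symmetric (Theorem \ref{deterministic}).

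Manifolds are complete and connected. Bounded geometry means that the injectivity radius is positive and that the curvature tensor and each of its covariant derivatives are bounded.

\subsection{Entropy and mean displacement}

Let $(M,o)$ have bounded geometry. Write $r=d(o,\cdot)$, let $q_t$ be the density at time $t$ of Brownian motion started at $o$, and set
\[h_t=-\int q_t\log q_t,\qquad \ell_t=\int rq_t.\]
The idea of comparing the derivatives of these two quantities is due to Nash \cite{Nas58}. Ledrappier \cite{Led90} used the derivative of $h_t$ to compare entropy with the bottom of the spectrum.

\begin{lemma}\label{identity}
For all $T>1$ and $a\in\R$,
\[\frac12\int_1^T\!\!\int|\nabla\log q_t+a\nabla r|^2q_t\d x\d t=(h_T-h_1)-2a(\ell_T-\ell_1)+\frac{a^2}{2}(T-1).\]
\end{lemma}
\begin{proof}
We have $q_t\le Ce^{-r^2/3t}$ for $t\ge1$ by \cite[Theorem 2.5]{Les14}, and volume grows at most exponentially. Hence $(1+r^2+\log^2q_t)q_t$ is bounded by a fixed integrable function for $t\in[1,T]$.

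Let $\chi$ be a $1$-Lipschitz cutoff equal to $1$ on $B_R(o)$ and to $0$ outside $B_{R+1}(o)$. The heat equation gives
\[\frac{d}{dt}\int\chi^2(q_t-q_t\log q_t)=\frac12\int\chi^2\frac{|\nabla q_t|^2}{q_t}+\int\chi\log q_t\,\langle\nabla\chi,\nabla q_t\rangle.\]
Put $I_R=\int_1^T\!\int\chi^2|\nabla q_t|^2/q_t$. By the Cauchy--Schwarz inequality the time integral of the last term is $o(1)I_R^{1/2}$ as $R\to\infty$. So $I_R$ stays bounded, and in the limit
\[h_T-h_1=\frac12\int_1^T\!\!\int\frac{|\nabla q_t|^2}{q_t}.\]
Similarly $\frac{d}{dt}\int\chi rq_t=-\frac12\int\langle\nabla(\chi r),\nabla q_t\rangle$. We now know that $(1+r)|\nabla q_t|$ is integrable on $[1,T]\times M$, so
\begin{equation}\label{displacement}
\ell_T-\ell_1=-\frac12\int_1^T\!\!\int\langle\nabla r,\nabla q_t\rangle.
\end{equation}
It remains to expand the square, using $|\nabla r|=1$ almost everywhere.
\end{proof}

\subsection{Asymptotically harmonic manifolds}

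Let $M$ be a Hadamard manifold of dimension $n\ge2$ with bounded geometry, $\partial M$ its sphere at infinity, and $g^t$ the geodesic flow on $T^1M$. For $\theta\in\partial M$ let $\xi_\theta$ be the Busemann function which vanishes at $o$ and decreases along the rays to $\theta$.

For $v\in T^1_xM$ let $\gamma_v$ be its geodesic and $v^\pm=\gamma_v(\pm\infty)$. Let $U(v)\ge0$ be the Hessian of $\xi_{v^+}$ at $x$, restricted to $v^\perp$. It differs by at most $1/t$ from the Hessian of the distance to $\gamma_v(t)$. In particular it is bounded, and continuous under smooth convergence of $(M,v)$ (see \cite{HIH77}). The stable and unstable Jacobi fields along $\gamma_v$ are the solutions, orthogonal to $\gamma_v$, of $J'=-U(g^tv)J$ and $J'=U(-g^tv)J$ respectively.

\begin{definition}
A vector $v$ is recurrent if $(M,g^tv)$ converges smoothly to $(M,v)$ along a sequence of times tending to $+\infty$ and along one tending to $-\infty$. It is typical if, in addition, the spaces of stable and unstable Jacobi fields have bases of fields $J$ for which $\lim_{|t|\to\infty}\frac1t\log|J(t)|$ exists. A point $\theta\in\partial M$ is typical if $-\nabla\xi_\theta(x)$ is typical for a dense set of $x\in M$.
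\end{definition}

One calls $M$ asymptotically harmonic if $\Delta\xi_\theta$ is a constant independent of $\theta$. This alone does not imply symmetry, as the Damek--Ricci spaces show.

\begin{theorem}\label{deterministic}
Let $M$ be a Hadamard manifold with bounded geometry such that $\Delta\xi_\theta=a>0$ for all $\theta\in\partial M$. If the typical points are dense in $\partial M$, then $M$ is a symmetric space of rank one.
\end{theorem}

For $n=2$ the Riccati equation shows that the curvature is $-a^2$. In the rest of the section we assume the hypotheses of the theorem and $n\ge3$. Notice that typical vectors are dense in $T^1M$, and that
\begin{equation}\label{eigen}
\Delta e^{\lambda\xi_\theta}=\lambda(\lambda+a)e^{\lambda\xi_\theta}\qquad(\lambda\in\R).
\end{equation}

\subsubsection{Smooth dependence on the boundary point}

Foulon and Labourie \cite{FL92} discovered that constant mean curvature forces horospheres to vary smoothly. We need a local version of this fact with uniform bounds.

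\begin{lemma}\label{smooth}
There is a non-empty open set $\G\subset T^1M$ with the following properties.
\begin{enumerate}
\item If $v\in\G\cap T^1_xM$, then $(w,y)\mapsto\xi_{w^+}(y)-\xi_{w^+}(x)$ is smooth for $w\in T^1_xM$ near $v$ and all $y\in M$.
\item If $v\in\G$ is recurrent, there are $\delta>0$ and a set of \emph{return times} $t$, unbounded above and below, at which the $\delta$-ball around $g^tv$ lies in $\G$ and the function
\[(w,y)\mapsto\xi_{w^+}(y)-\xi_{w^+}(\gamma_v(t))\]
is smooth for $w\in T^1_{\gamma_v(t)}M$ within $\delta$ of $\pm g^tv$ and $y\in B_\delta(\gamma_v(t))$. Its derivatives of each order there are bounded independently of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be an orthonormal frame with first vector $v$. In the corresponding parallel frame let $\mathsf C,\mathsf S$ be the orthogonal Jacobi tensors with $\mathsf C(0)=\mathsf S'(0)=I$ and $\mathsf C'(0)=\mathsf S(0)=0$. The symmetric matrices $W_\pm=U(\pm v)$ satisfy
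\begin{equation}\label{system}
\det(\mathsf C(t)\mp\mathsf S(t)W_\pm)-e^{\mp at}=0\qquad\text{for all }t\in\R.
\end{equation}
They are the only symmetric solutions. Indeed, for any solution the symmetric matrix $\mathsf S(t)^{-1}\mathsf C(t)-W_+$ is invertible for $t>0$ and positive for small $t>0$, hence positive for all $t>0$. Letting $t\to\infty$ gives $W_+\le U(v)$. Differentiating (\ref{system}) at $0$ shows that both matrices have trace $a$, so they are equal. Reversing time treats $W_-$.

The left hand sides of (\ref{system}) are polynomials of degree less than $n$ in $(W_+,W_-)$. Let $N$ be the maximum over all frames of the dimension of their span. Fix $N$ times and signs which give independent polynomials for some frame, and let $j(e)$ be the corresponding $N$-tuple of polynomials for an arbitrary frame $e$. The map $j$ is smooth, and its derivatives are bounded because the geometry is.

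Let $\Sigma$ be the set of independent $N$-tuples with exactly one common real zero, and let $\Phi$ assign this zero to the tuple. If $j(e)$ is independent then it spans the whole system (\ref{system}). So $j(e)\in\Sigma$ and $\Phi(j(e))=(U(v),U(-v))$.

Both $\Sigma$ and $\Phi$ are semialgebraic. Hence $\Sigma$ is a finite union of smooth locally closed submanifolds on each of which $\Phi$ is smooth \cite{BCR98}. When finitely many locally closed sets cover a non-empty topological space, one of them has interior points. Apply this to the intersection of $\Sigma$ with the image of $j$. We find a ball $O$ of independent tuples, meeting this image, and a smooth map $\widetilde\Phi$ on $O$ with bounded derivatives such that
\[(U(v),U(-v))=\widetilde\Phi(j(e))\qquad\text{whenever }j(e)\in O.\]
Let $\G$ be the set of first vectors of these frames.

On $\G$ the maps $v\mapsto U(\pm v)$ are smooth with bounded derivatives. If $v\in\G$ is recurrent then, along the sequences in the definition, there are frames over $g^tv$ whose images under $j$ converge to a point of $O$. So $\G$ contains a ball of fixed radius around $g^tv$ at all late enough such times. The field $Y=-\nabla\xi_{w^+}$ satisfies $\nabla Y=-U(Y)$, where $U(Y)$ is extended by zero in the direction of $Y$. Solving this ordinary differential equation along short radial geodesics proves property 2. It also proves property 1 for $y$ in a small ball $B$ around $x$.

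To reach all $y$ we use propagation of smallness \cite{ARRV09}: for each compact $D\subset M$ there are a compact $D'$ and constants $C>0$, $\kappa\in(0,1)$ such that every harmonic function $f$ on $M$ satisfies
\[\sup_D|f|\le C\,(\sup_B|f|)^\kappa(\sup_{D'}|f|)^{1-\kappa}.\]
Multiply $\exp(a\xi_{w^+}(x)-a\xi_{w^+}(y))$ by a cutoff in $w$ supported in a small chart around $v$, and take the Fourier transform in $w$. By (\ref{eigen}) the result is harmonic in $y$, and it is locally bounded uniformly in the frequency. On $B$ it decays faster than any power of the frequency. Therefore it does so on every compact set, as do its derivatives in $y$ by elliptic estimates. Fourier inversion gives property 1.
\end{proof}

Let $v\in\G$, put $\xi=\xi_{v^+}$, and let $\varphi_t$ be the flow of $-\nabla\xi$. By a \emph{variation} of $\xi$ we mean a derivative of $\xi_{w^+}$ with respect to $w$ at $v$, considered modulo constants. Differentiating $\Delta\xi_{w^+}=a$ and $|\nabla\xi_{w^+}|=1$ shows that variations are harmonic and $\varphi_t$-invariant. The gradient $Z$ of any $\varphi_t$-invariant function satisfies
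\begin{equation}\label{dual}
Z'=UZ
\end{equation}
along the orbits of $\varphi_t$. In particular the spheres $T^1_{\gamma_v(t)}M$ define smoothly equivalent charts of $\partial M$ at $v^+$.

\subsubsection{Rank}

In the presence of a compact quotient the next lemma is a consequence of rank rigidity (see \cite{Zim12,LS14}). We argue directly.

\begin{lemma}\label{rank}
There is a vector $v$ for which $U(v)$ is positive definite.
\end{lemma}
\begin{proof}
Consider first the solutions of (\ref{dual}) along a recurrent geodesic. Their length is non-decreasing, and those of constant length satisfy $Z'=UZ=0$. Translate by the times $t\to+\infty$ given by recurrence and pass to a subsequence. This defines a linear map sending each bounded solution $Z$ to a solution, along the same geodesic, of constant length $\lim_{t\to+\infty}|Z(t)|$. The map is injective, so counting dimensions shows that every bounded solution has constant length.

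Conversely, every vector in $\ker U$ is the initial value of a bounded solution. Indeed, the stable Jacobi field through it has convex non-increasing length with initial derivative zero, so it is parallel and annihilated by $U$ for $t\ge0$.

Let $k$ be the minimum of $\dim\ker U$ on $\G$ and suppose $k>0$. The minimum is attained on an open set, in which we choose a recurrent $v\in T^1_xM$ with $v^+$ typical. Put $B=B_\delta(x)$ and $B^*=\bigcup_t\varphi_tB$. By convexity $\varphi_tB\subset B_\delta(\gamma_v(t))$ for $t\ge0$. Since the recurrent orbits of $\varphi_t$ are dense, we have the following principle.
\begin{itemize}
\item[$(*)$] If $F$ is smooth and $\varphi_t$-invariant on $B^*$, and $|\nabla F|$ is uniformly bounded on $\varphi_tB$ at the positive return times, then $U\nabla F=0$ on $B^*$.
\end{itemize}

Let $f_1,\dots,f_k$ be variations whose gradients at $x$ form an orthonormal basis of $\ker U(v)$. These gradients have length one along $\gamma_v$. By Lemma \ref{smooth} the first and second derivatives of the $f_i$ are therefore uniformly bounded on $B_\delta(\gamma_v(t))$ at return times. By $(*)$ the fields $\nabla f_i$ lie in $\ker U$ on $B^*$. So they are parallel along orbits, they are invariant under $\varphi_t$, and they span $\ker U$ near $x$. Moreover $\nabla^2f_i$ vanishes on $\ker U\times\ker U$, being the derivative of a family of non-negative forms.

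Now $(*)$ applies to $\langle\nabla f_i,\nabla f_j\rangle$. Its gradient $\nabla^2f_i\nabla f_j+\nabla^2f_j\nabla f_i$ lies in $\ker U$ and is orthogonal to $\ker U$, so it vanishes. Thus the $\nabla f_i$ are orthonormal on $B^*$. The bracket $[\nabla f_i,\nabla f_j]=\nabla^2f_j\nabla f_i-\nabla^2f_i\nabla f_j$ is $\varphi_t$-invariant, so it restricts to a stable Jacobi field along $\gamma_v$. Its length is convex and bounded at all return times, hence constant. So along $\gamma_v$ it lies in $\ker U$, and it vanishes for the same reason as before. Consequently
\begin{equation}\label{kills}
\nabla^2f_i\,\nabla f_j=0\quad\text{at }x.
\end{equation}

Consider the smooth curves $\theta(\tau)$ through $v^+$ for which, modulo constants,
\[\xi_{\theta(\tau)}=\xi+\tau f_1+\tfrac12\tau^2\psi+O(\tau^3).\]
The possible $\psi$ form an affine space over the finite dimensional space of variations. They are harmonic and satisfy $\langle\nabla\psi,\nabla\xi\rangle=-|\nabla f_1|^2$. So on $B^*$ the function $F=\psi+\xi$ is $\varphi_t$-invariant and $\Delta F=a$.

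Given a return time $t>0$, take for $\theta(\tau)$ a great circle of $T^1_{\gamma_v(t)}M$. Then $|\nabla F|\le C$ on $\varphi_tB$, with $C$ independent of $t$, and by (\ref{dual}) the same holds on $\varphi_{t'}B$ for $t'\le t$. A subsequential limit in the affine space gives a $\psi$ for which $|\nabla F|\le C$ on $B^*$. For this $\psi$, principle $(*)$ gives $\nabla F=\sum b_i\nabla f_i$ near $x$, with smooth $b_i$. As the $f_i$ are harmonic, we obtain at $x$
\[a=\Delta F=\sum_i\langle\nabla b_i,\nabla f_i\rangle=\sum_i\nabla^2F(\nabla f_i,\nabla f_i)=\sum_i\nabla^2\psi(\nabla f_i,\nabla f_i).\]

On the other hand, $H(\tau)=\nabla^2\xi_{\theta(\tau)}(x)$ has constant rank for small $\tau$ by the choice of $k$. Choose a smooth $Z(\tau)\in\ker H(\tau)$ with $Z(0)=\nabla f_i(x)$. Differentiating $HZ=0$ twice and using (\ref{kills}), we find at $\tau=0$ that
\[\nabla^2\psi(Z,Z)=\langle H''Z,Z\rangle=-2\langle H'Z,Z'\rangle=0.\]
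This contradicts $a>0$.
\end{proof}

Put $D(v)=U(v)+U(-v)$. Knieper and Peyerimhoff \cite[Theorems 1.3, 1.5 and Proposition 2.5]{KP13} prove the following for an asymptotically harmonic manifold whose curvature tensor is bounded together with its first derivative. If $D$ is positive definite at one vector, then it is uniformly positive definite, $M$ is Gromov hyperbolic, and there are $C,\alpha>0$ such that all stable Jacobi fields satisfy
\begin{equation}\label{decay}
|J(t)|\le Ce^{-\alpha t}|J(0)|\qquad(t\ge0).
\end{equation}

By Lemma \ref{rank} this applies to $M$, and we may use the usual consequences. Distinct boundary points are joined by a unique geodesic. Asymptotic geodesics, suitably parametrized, approach each other exponentially. Finally, the visual diameter of a compact subset of $\partial M\setminus\{v^-\}$, seen from $\gamma_v(t)$, tends to zero as $t\to-\infty$.

\subsubsection{The cross ratio}

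\begin{lemma}\label{boundary}
Both endpoint maps $\G\to\partial M$ are surjective. There is a smooth structure on $\partial M$ for which $\xi_\theta(x)$ is smooth in $(\theta,x)$ and each map $\theta\mapsto-\nabla\xi_\theta(x)$ is a diffeomorphism onto $T^1_xM$.
\end{lemma}
\begin{proof}
Given $\theta$, choose a recurrent $v\in\G$ with $v^-\ne\theta$. The geodesic from $v^-$ to $\theta$ approaches $\gamma_v$ in the past, so it passes through $\G$. The argument for backward endpoints is the same.

Let $\pi_{xy}:T^1_xM\to T^1_yM$ be the identification through $\partial M$. By the first claim and Lemma \ref{smooth}, it suffices to show that the Jacobian of $\pi_{xy}$ does not vanish where this map is smooth (compare \cite{CS14}). By (\ref{system}) the volume density in polar coordinates is
\[\det\mathsf S(t)=e^{at}/\det\left(\mathsf S(t)^{-1}\mathsf C(t)+U(-v)\right),\]
which is uniformly comparable to $e^{at}$ for $t\ge1$. Consider, for large $t$, the diffeomorphism sending $w\in T^1_xM$ to the direction from $y$ to $\gamma_w(t)$. Its Jacobian is bounded below independently of $t$, so it pushes the round measure to at most a fixed multiple of the round measure. The limit $\pi_{xy}$ inherits this last property, which proves the claim.
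\end{proof}

For $\theta\ne\eta$ let
\[K(\theta,\eta)=\min_M(\xi_\theta+\xi_\eta),\]
which is $-2$ times the Gromov product. It is symmetric and tends to $-\infty$ at the diagonal. The minimum is attained on the geodesic from $\eta$ to $\theta$, and the transverse Hessian there is $D$. By the implicit function theorem $K$ is smooth, and
\begin{equation}\label{mixed}
\partial_\theta\partial_\eta K(\dot\theta,\dot\eta)=-\langle D^{-1}\nabla f,\nabla f'\rangle
\end{equation}
at any point of that geodesic, where $f,f'$ are the variations corresponding to $\dot\theta,\dot\eta$. This pairing is non-degenerate. The cross ratio is the function
\[K(\theta,\eta)+K(\theta',\eta')-K(\theta,\eta')-K(\theta',\eta),\]
which does not depend on $o$.

Fix a recurrent $v\in\G$, with $\theta_0=v^+$ and $\eta_0=v^-$. On the set $\Omega=\{(\theta,\eta):\theta\ne\eta_0,\ \eta\ne\theta_0,\ \theta\ne\eta\}$, which is connected because $n\ge3$, put
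\[R(\theta,\eta)=K(\theta,\eta)+K(\theta_0,\eta_0)-K(\theta,\eta_0)-K(\theta_0,\eta).\]
Define
\[u(\theta)=\partial_\eta R(\theta,\eta_0)\in E^u:=T^*_{\eta_0}\partial M,\qquad s(\eta)=\partial_\theta R(\theta_0,\eta)\in E^s:=T^*_{\theta_0}\partial M.\]
The round metric of $T^1_{\gamma_v(t)}M$ gives norms $|\cdot|_t$ on these spaces. Equation (\ref{dual}) is adjoint to the equation of stable Jacobi fields. Hence $E^s$ is identified with the stable Jacobi fields along $\gamma_v$, with $|J|_t=|J(t)|$. In the same way $E^u$ is identified with the unstable ones.

\begin{lemma}\label{charts}
The maps $u:\partial M\setminus\{\eta_0\}\to E^u$ and $s:\partial M\setminus\{\theta_0\}\to E^s$ are diffeomorphisms. There is $\epsilon>0$ such that, at each return time $t$, the function $R$ is defined on $\{|u|_t<\epsilon,\ |s|_t<\epsilon\}$. On this set its derivatives of each order in $(u,s)$, measured with $|\cdot|_t$, are bounded independently of $t$.
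\end{lemma}
\begin{proof}
Compute $R$ with base point $\gamma_v(t)$, minimizing over a small disc transverse to $\gamma_v$. Lemma \ref{smooth} and the lower bound on $D$ show that $R$ has uniformly bounded derivatives in normal coordinates of fixed radius around $\pm g^tv$ in $T^1_{\gamma_v(t)}M$. By (\ref{mixed}) its mixed Hessian at the origin has uniformly bounded inverse.

By the inverse function theorem, $u$ and $s$ map visual balls of a fixed radius diffeomorphically onto sets containing $|\cdot|_t$-balls of a fixed radius $\epsilon$, and the inverses have uniformly bounded derivatives. This proves the estimate.

As $t\to-\infty$, the visual balls around $\theta_0$ eventually contain any compact subset of $\partial M\setminus\{\eta_0\}$. By (\ref{decay}) the balls $\{|u|_t<\epsilon\}$ exhaust $E^u$. So $u$ is a diffeomorphism. For $s$ let $t\to+\infty$.
\end{proof}

The metric of $M$ is only assumed to be smooth. Nevertheless we have the following.

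\begin{lemma}\label{analytic}
In the coordinates $(u,s)$ the function $R$ is real analytic on $\Omega$.
\end{lemma}
\begin{proof}
Let $\beta\ge\alpha$ be a bound for $U$. Fix $u$ and let $t\to-\infty$ through return times. By Lemma \ref{charts} and (\ref{decay}), in the norm $|\cdot|_0$,
\[|\partial_u^i\partial_s^2R(u,0)|\le C_ie^{(2\beta-i\alpha)|t|}.\]
So $\partial_s^2R(u,0)$ is a polynomial in $u$ of degree at most $N=\lfloor2\beta/\alpha\rfloor$. It follows that, in any smooth chart around $\eta_0$, the Hessian $\partial_\eta^2K(\theta,\eta_0)$ is a polynomial of degree at most $N$ in $\partial_\eta K(\theta,\eta_0)$. By Lemma \ref{boundary}, varying $v$, this holds for a dense set of points $\eta_0$.

Now let $\eta_1$ be any boundary point. The map $\theta\mapsto\partial_\eta K(\theta,\eta_1)$ is a local diffeomorphism. So we can choose finitely many $\theta_i\ne\eta_1$ whose images are nodes for unique interpolation by polynomials of degree at most $N$. They remain such nodes for $\eta$ near $\eta_1$. Interpolation gives polynomials $P_\eta$, with coefficients smooth in $\eta$, such that
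\begin{equation}\label{ode}
\partial_\eta^2K(\theta,\eta)=P_\eta\left(\partial_\eta K(\theta,\eta)\right)
\end{equation}
for $\theta=\theta_i$. For a dense set of $\eta$ this identity holds for all $\theta\ne\eta$. By continuity it does so for every $\eta$ near $\eta_1$.

Join two points $\eta_1,\eta_2\ne\theta$ by a path avoiding $\theta$. Along it, chart by chart, (\ref{ode}) is an ordinary differential equation for $\partial_\eta K$ which is polynomial in the unknown and does not involve $\theta$. Its solutions depend analytically on the initial value. Hence, as $\theta$ varies, $\partial_\eta K(\theta,\eta_2)$ and $K(\theta,\eta_2)-K(\theta,\eta_1)$ are locally analytic functions of $\partial_\eta K(\theta,\eta_1)$.

The maps $\partial_\eta K(\cdot,\eta_1)$ thus define an analytic atlas of $\partial M$, in which the differences $K(\cdot,\eta_2)-K(\cdot,\eta_1)$ are analytic. Since $K$ is symmetric, both $u$ and $s$ are analytic charts, and $R$ is analytic in each variable separately.

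Finally, in an analytic chart around $\eta_1\ne\theta_0$, the function $R$ also satisfies an equation of the form (\ref{ode}). Its coefficients are obtained by interpolation from finitely many functions $R(\theta_i,\cdot)$, so they are analytic in $\eta$. The initial data $R(\theta,\eta_1)$ and $\partial_\eta R(\theta,\eta_1)$ are analytic in $\theta$. Integrating along the segments issuing from $\eta_1$ shows that $R$ is jointly analytic.
\end{proof}

\subsubsection{Symmetries of the boundary}

The pseudo-Riemannian metric (\ref{mixed}) on the space of geodesics goes back to Kanai \cite{Kan88}. The idea that Lyapunov exponents generate a symmetry of such a structure comes from \cite{BFL92}, and is also used in \cite{Ope26}. Here analyticity makes the symmetry global at once.

\begin{lemma}\label{flows}
For each typical $v\in\G$ there is a smooth flow $\phi_\tau$ on $\partial M$ which preserves the cross ratio and fixes $v^\pm$, and whose other orbits all go from $v^+$ to $v^-$.
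\end{lemma}
\begin{proof}
Take bases of $E^u$ and $E^s$ whose elements $J$ have exponents $\lambda(J)=\lim_{|t|\to\infty}\frac1t\log|J|_t$. By (\ref{decay}) these are positive on $E^u$ and negative on $E^s$. For basis vectors $J_1,\dots,J_k$ and return times $t$, Lemma \ref{charts} gives
\[|\partial_{J_1}\cdots\partial_{J_k}R(0,0)|\le C_k\prod_i|J_i|_t=\exp\Big(t\sum_i\lambda(J_i)+o(|t|)\Big).\]
Return times are unbounded in both directions, so this derivative vanishes unless $\sum_i\lambda(J_i)=0$.

Consider the linear flows which multiply each basis vector $J$ by $e^{\tau\lambda(J)}$. They define flows $\phi_\tau$ on $\partial M\setminus\{\eta_0\}$ and $\phi'_\tau$ on $\partial M\setminus\{\theta_0\}$. We have just shown that the derivative of $R$ along $\phi_\tau\times\phi'_\tau$ has zero Taylor series at $(\theta_0,\eta_0)$. By Lemma \ref{analytic} it vanishes on $\Omega$.

Since $R$ tends to $-\infty$ at the diagonal, an orbit starting in $\Omega$ never reaches the diagonal in either direction of time. So the diagonal is invariant, which means that $\phi_\tau=\phi'_\tau$ on their common domain. The two flows glue to a smooth flow of $\partial M$. It preserves the cross ratio, because in the formula for the latter one may replace $K$ by $R$.
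\end{proof}

Write $K_x$ for the function $K$ computed with base point $x$, so that
\[K_x(\theta,\eta)=K(\theta,\eta)-\xi_\theta(x)-\xi_\eta(x).\]
We have $K_x\le0$, with equality exactly when $\theta$ and $\eta$ are opposite as seen from $x$. Objects belonging to another manifold $X$ will carry a superscript $X$.

\begin{lemma}\label{standard}
There is a rank one symmetric space $X$ with maximal curvature $-1$, and an identification $\partial M=\partial X$, with the following property. After rescaling $M$, for all $x\in M$ and $z\in X$ there is a continuous function $b$ such that
\[K_x(\theta,\eta)=K^X_z(\theta,\eta)+b(\theta)+b(\eta).\]
\end{lemma}
\begin{proof}
The smooth vector fields on $\partial M$ whose flows preserve the cross ratio form a Lie algebra. It embeds in the Killing algebra of the metric (\ref{mixed}) on the connected manifold of distinct pairs, so it has finite dimension. As $\partial M$ is compact, it integrates to an effective action of a connected Lie group $G$ \cite{Pal57}.

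Apply successively two flows from Lemma \ref{flows} with disjoint pairs of fixed points. This shows that the orbit closure of any probability measure on $\partial M$ contains a Dirac mass. Applying a third flow, whose attracting point may be chosen in a dense set, we see that it contains all Dirac masses. So $\partial M$ is a boundary of $G$ in the sense of Furstenberg. A connected Lie group acting effectively on a non-trivial boundary is semisimple, with trivial center and no compact factors, and the boundary is $G/Q$ for a parabolic subgroup $Q$ (see \cite{Fur63,Gla76}).

A maximal split torus fixes the points $wQ$, for $w$ in the Weyl group, and has an element for which $\theta_1=Q$ is attracting. This element cannot fix two further points $\theta_2,\theta_3$. If it did, it would preserve $K(\cdot,\theta_1)-K(\cdot,\theta_2)$, which tends to $-\infty$ at $\theta_1$. So there are at most two points $wQ$. Since $Q$ contains no simple factor of $G$, a simple factor of rank $k$ contributes a factor of at least $k+1$ to their number. Hence $G$ is simple of rank one, and $\partial M=\partial X$ for its symmetric space $X$.

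Invariance of the cross ratio means that
\[K(g\theta,g\eta)=K(\theta,\eta)+c(g,\theta)+c(g,\eta)\]
for a continuous cocycle $c$. Let $\overline K$ be the average of $K$ over the compact stabilizer $L$ of $z$. It differs from $K$ by a term $b(\theta)+b(\eta)$, and its cocycle vanishes on $L$. Since $G=LQ$, a cocycle vanishing on $L$ is determined by the homomorphism $c(\cdot,\theta_1):Q\to\R$, and such homomorphisms form a line. Therefore $\overline K-\kappa K^X_z$ is $G$-invariant for some $\kappa\in\R$. It is then constant, because $G$ is transitive on distinct pairs. The behavior at the diagonal gives $\kappa>0$, and rescaling $M$ makes $\kappa=1$.
\end{proof}

\subsubsection{Recovering the metric}

We now view the points of $M$ as functions on pairs of boundary points, in the manner of Bourdon \cite{Bou96} and Biswas \cite{Bis15}. A maximum principle takes the place that \cite{BCG95} has in the compact case.

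\begin{lemma}\label{span}
For each $x\in M$ the constant $1$ belongs to the closed linear span in $C(\partial M)$ of the functions $e^{2K_x(\cdot,\eta)}$, $\eta\in\partial M$.
\end{lemma}
\begin{proof}
Take $x=o$. Let $\sigma$ be a signed measure annihilating these functions, choose $\theta_1\ne\theta_2$, and put
\[f=\int e^{2\xi_\theta}\d\sigma(\theta),\qquad F=e^{2\xi_{\theta_1}}+e^{2\xi_{\theta_2}}.\]
The quantity $\xi_\theta(y)-d(o,y)$ is non-positive. As $y\to\eta\in\partial M$ it tends to $-\infty$ if $\eta=\theta$. Otherwise it tends to $K(\theta,\eta)$, since the ray from $y$ to $\theta$ converges to the geodesic from $\eta$ to $\theta$. By dominated convergence $f/F$ tends to zero at infinity.

By (\ref{eigen}), $f/F$ is annihilated by $\Delta+2\langle\nabla\log F,\nabla\cdot\rangle$. So it vanishes by the maximum principle. Hence $\sigma(\partial M)=f(o)=0$, and the lemma follows from the Hahn--Banach theorem.
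\end{proof}

\begin{proof}[Proof of Theorem \ref{deterministic}]
Fix $x\in M$, and for $z\in X$ let $b_z$ be the function of Lemma \ref{standard}. Identify $\partial X$ with $T^1_zX$, and let $\nu_z$ be the round probability. The distance formula in rank one symmetric spaces \cite[\S19]{Mos73} gives
\[4e^{2K^X_z(\theta,\eta)}=(1-\langle\theta,\eta\rangle)^2+|\Pi_\eta\theta|^2,\]
where $\Pi_\eta$ is the orthogonal projection onto the (possibly trivial) space of directions making curvature $-4$ with $\eta$. By Lemma \ref{span}, $e^{-2b_z}$ is therefore a polynomial of degree at most two on $T^1_zX$.

Let $I(z)=\int e^{-2b_z}\d\nu_z$. Normalize the Busemann functions of $X$ at a point $z_0$, and let $a^X$ be their Laplacian. Then
\[b_z(\theta)=b_{z_0}(\theta)+\xi^X_\theta(z),\qquad \frac{d\nu_z}{d\nu_{z_0}}(\theta)=e^{-a^X\xi^X_\theta(z)}.\]
On the hemisphere at $z$ facing away from $z_0$ we have $\xi^X_\theta(z)\le C-d(z_0,z)$. So $I$ is proper, and we may choose $z_0$ to be a minimum point. The equation $\nabla I(z_0)=0$ reads
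\[\int\theta\,e^{-2b_{z_0}(\theta)}\d\nu_{z_0}(\theta)=0.\]
Thus the linear part of $e^{-2b_{z_0}}$ vanishes, and $b=b_{z_0}$ is an even function on $T^1_{z_0}X$.

It follows that $2b(\theta)=K_x(\theta,-\theta)\le0$ for every $\theta$. On the other hand, if $\eta$ is opposite to $\theta$ as seen from $x$, then $b(\theta)+b(\eta)=-K^X_{z_0}(\theta,\eta)\ge0$. Hence $b=0$.

We have found for each $x\in M$ a point $z(x)\in X$ with $K_x=K^X_{z(x)}$. In both manifolds $K_x-K_y$ determines $\xi_\theta(y)-\xi_\theta(x)$, whose maximum over $\theta$ is $d(x,y)$. So $x\mapsto z(x)$ is an isometric embedding. The dimensions agree because the boundaries are homeomorphic. Hence the image is open and closed, and $M$ is isometric to $X$.
\end{proof}

\section{Entropy and drift of stationary random manifolds}

In this section we prove the sharp inequality (Theorem \ref{inequalities}) and find all possible values of drift, entropy, and volume growth (Theorem \ref{range}). We then show that equality produces a foliation by parallel hypersurfaces of constant mean curvature (Theorem \ref{measure}).

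We use the setting of \cite{Les14}. Let $\mathcal M$ be the space of pointed $n$-dimensional manifolds with a given lower bound on the injectivity radius and given bounds on the curvature and each of its derivatives. It is compact for smooth convergence. A random element $(M,o)$ of $\mathcal M$ is stationary if $(M,\omega_t)$ has the same law for all $t$, where $\omega$ is Brownian motion started at $o$. It is ergodic if its law is extremal among stationary laws. It is reversible if the law of the stationary process is invariant under time reversal, so that $(M,\omega_0,\omega_t)$ and $(M,\omega_t,\omega_0)$ have the same law. One defines
\[h(M)=\lim_{t\to\infty}\frac{\E h_t}{t},\quad \ell(M)=\lim_{t\to\infty}\frac{\E\ell_t}{t},\quad v(M)=\liminf_{R\to\infty}\frac{\E\log\mathrm{vol}\,B_R(o)}{R}.\]
In the ergodic case the two limits exist and $d(\omega_0,\omega_t)/t\to\ell(M)$ almost surely \cite[Theorems 2.11, 2.12 and 3.6]{Les14}.

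\subsection{Inequalities}

\begin{theorem}\label{inequalities}
Every ergodic stationary random manifold satisfies
\[2\ell(M)^2\le h(M)\le\ell(M)v(M).\]
In particular $\ell(M)\le v(M)/2$ and $h(M)\le v(M)^2/2$. Moreover,
\begin{equation}\label{defect}
h(M)-2\ell(M)^2=\lim_{T\to\infty}\frac1{2T}\int_1^T\E\int|\nabla\log q_t+2\ell(M)\nabla r|^2q_t\d x\d t.
\end{equation}
\end{theorem}
\begin{proof}
Take $a=2\ell(M)$ in Lemma \ref{identity}, take expectations, and divide by $T$. This gives (\ref{defect}) and the lower bound. The upper bound is Lessa's \cite[Theorem 2.15]{Les14}.
\end{proof}

A homogeneous manifold is an ergodic stationary random manifold whose law is a Dirac mass. These examples already exhaust the region that the theorem allows.

\begin{theorem}\label{range}
If $\ell,h,v\ge0$ satisfy $2\ell^2\le h\le\ell v$, then there is a homogeneous manifold of dimension six with drift $\ell$, entropy $h$, and volume growth $v$.
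\end{theorem}
\begin{proof}
For $b\ge c\ge0$ let $\Sol(b,c)$ be $\R^3$ with the homogeneous metric
\[e^{2bz}dx^2+e^{-2cz}dy^2+dz^2.\]
Its drift is $\lambda=(b-c)/2$. For $c>0$ this is the rate of escape computed in \cite{BSW12}, and for $c=0$ the manifold is the product of a line with a plane of curvature $-b^2$. We claim that its volume growth is $b$ and its entropy is $b\lambda$.

The volume element is $e^{(b-c)z}dx\,dy\,dz$. Suppose a path of length $R$ from the origin has heights ranging over $[-i,j]$. Then $i+j\le R$, and the path ends in the box $|x|\le Re^{bi}$, $|y|\le Re^{cj}$, $-i\le z\le j$. Rounding $i$ and $j$ up, we cover the ball of radius $R$ by $O(R^2)$ boxes of volume $O(R^3e^{bR})$. Conversely, the set $\{|x|\le1,\ 0\le z\le R,\ |y|\le e^{cz}\}$ lies in the ball of radius $R+2$ and has volume $4\int_0^Re^{bz}\d z$. So the volume growth is $b$, and the entropy is at most $b\lambda$.

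The height $z_t$ of Brownian motion is a real Brownian motion with drift $\lambda$. Given this process, $x_t$ and $y_t$ are independent Gaussians with variances $V_1=\int_0^te^{-2bz_\tau}\d\tau$ and $V_2=\int_0^te^{2cz_\tau}\d\tau$. Jensen's inequality on $[0,1]$ and on $[t-1,t]$ gives $\E\log V_1\ge-b\lambda$ and $\E\log V_2\ge c\lambda(2t-1)$ for $t\ge1$. Since conditioning decreases differential entropy,
\[h_t\ge(b-c)\E z_t+\tfrac12\E\log V_1+\tfrac12\E\log V_2\ge b\lambda t-C.\]
This proves the claim.

Entropy, squared drift, and squared volume growth are additive under products of these manifolds. If $\ell>0$, put $b=h/\ell$, $c=b-2\ell\ge0$ and $b'=\sqrt{v^2-b^2}$. If $\ell=0$ then $h=0$, and we put $b=c=0$ and $b'=v$. In both cases $\Sol(b,c)\times\Sol(b',b')$ has the required values.
\end{proof}

\subsection{The case of equality}

Let $\Lip$ be the space of isometry classes of triples $(M,x,\xi)$, where $(M,x)\in\mathcal M$ and $\xi$ is a $1$-Lipschitz function on $M$ modulo constants. We use smooth convergence of the manifolds together with locally uniform convergence of the functions. By the Arzel\`a--Ascoli theorem $\Lip$ is compact (compare \cite[Lemma 3.13]{Les14}).

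A subset of $\Lip$ is \emph{saturated} if membership does not depend on $x$. For a Borel set $E$, let $E^\sharp$ be the saturated Borel set of triples with $(M,y,\xi)\in E$ for almost every $y\in M$.

Let $m_T$ be the law of $(M,\omega_t,r)$, with $t$ uniform in $[1,T]$. Let $m$ be a weak limit along a sequence $T\to\infty$, and let $\X$ be its support. By stationarity $m$ projects to the law of $(M,o)$. This construction, and the second conclusion below, are due to Ledrappier \cite{Led10} for covers of compact manifolds with positive drift.

\begin{theorem}\label{measure}
Let $M$ be an ergodic stationary random manifold with $h(M)=2\ell(M)^2$, and put $a=2\ell(M)$. Assume that $a>0$ or that $M$ is almost surely a Hadamard manifold of dimension at least two. Then:
\begin{enumerate}
\item The set $\X$ is saturated, and $m(E)=1$ implies $m(E^\sharp)=1$.
\item For every $(M,x,\xi)\in\X$ the function $\xi$ is smooth, $|\nabla\xi|=1$, and $\Delta\xi=a$.
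\item If $a>0$, moving $x$ along $-\nabla\xi$ defines a continuous flow on $\X$ which preserves $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $\rho>0$ smaller than the bound on the injectivity radius. Integrate the derivative of $q_te^{ar}$ along geodesics of length at most $\rho$. Using polar coordinates and the invariance of Liouville measure we get
\[\iint_{d(x,y)<\rho}\left|q_t(y)-q_t(x)e^{a(r(x)-r(y))}\right|\d x\d y\le C\int|\nabla q_t+aq_t\nabla r|.\]
By (\ref{defect}) and the Cauchy--Schwarz inequality, the expectation of the right hand side, averaged over $t\in[1,T]$, tends to zero.

Let $G(x,y)$ be a bounded Borel function of $(M,x,y,\xi)$ which vanishes when $d(x,y)\ge\rho$. The estimate shows that the identity
\begin{equation}\label{transport}
\iint G(x,y)\d y\d m=\iint G(y,x)e^{a(\xi(x)-\xi(y))}\d y\d m
\end{equation}
holds for $m_T$ up to an error tending to zero. So it holds for $m$ when $G$ is continuous. Being an equality of measures, it then holds for all such $G$.

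By (\ref{transport}), a null set is almost surely avoided by almost every $y\in B_\rho(x)$. Iterating, it is almost surely avoided by almost every $y\in M$. Applying this to the open set $\Lip\setminus\X$ and taking closures shows that $\X$ is saturated. This proves the first claim.

Call a continuous function on $\Lip$, or on $\X$, a test function if its derivatives of each order in $x$ are bounded. They are then continuous too. Let $\chi_\epsilon(x,y)=\epsilon^{-n}\chi(d(x,y)/\epsilon)$ be a smooth radial approximate identity with $\epsilon<\rho$, and put $A_\epsilon f(x)=\int\chi_\epsilon(x,y)f(y)\d y$. If $f$ is continuous then $A_\epsilon f$ is a test function, and $A_\epsilon f\to f$ uniformly. If the derivatives of $f$ are bounded they converge uniformly as well, as one sees in exponential coordinates.

For a test function $F$ on $\Lip$, It\^o's formula gives $|\int\Delta F\d m_T|\le4\sup|F|/(T-1)$. Hence
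\begin{equation}\label{harmonic}
\int\Delta F\d m=0.
\end{equation}
The same holds for a test function on $\X$: extend it continuously, apply $A_\epsilon$, and let $\epsilon\to0$.

Our assumptions imply that $r(\omega_t)\to\infty$ in probability. The existence of a point $y$ with $\xi(x)-\xi(y)=d(x,y)=1$ is a closed condition, so it holds on $\X$. Thus $|\nabla\xi|=1$ on $\X$ wherever $\xi$ is differentiable.

Suppose $a>0$. For continuous $f$, equations (\ref{harmonic}) and (\ref{transport}) give
\[0=\int\Delta A_\epsilon f\d m=\int f(x)\left(\int\Delta_y\chi_\epsilon(x,y)\,e^{a(\xi(x)-\xi(y))}\d y\right)\d m.\]
So the inner integral vanishes on $\X$. As $\X$ is saturated, it follows that $\int e^{-a\xi}\Delta A_\epsilon\psi=0$ for every $\psi\in C_c^\infty(M)$. Letting $\epsilon\to0$ we find that $e^{-a\xi}$ is harmonic. Hence $\xi$ is smooth and $\Delta\xi=a|\nabla\xi|^2=a$.

Suppose instead that $a=0$ and $M$ is Hadamard. Then $r$ is convex, and so is every $\xi$ in $\X$. Integrating by parts in (\ref{displacement}) shows that the mean of $\Delta r\ge0$ under $m_T$ tends to zero. Let $C$ bound $\Delta r$ on $\{r\ge1\}$, and use the approximate form of (\ref{transport}) with $G(x,y)=\chi_\epsilon(x,y)\min(\Delta r(y),C)$. It follows that the continuous function $\int\xi(y)\Delta_y\chi_\epsilon(x,y)\d y$, which is non-negative for convex $\xi$, has $m$-integral zero. So every $\xi$ in $\X$ is harmonic. This completes the proof of the second claim.

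For the third, let $F$ be a test function on $\X$ and take $G(x,y)=\chi_\epsilon(x,y)(F(y)-F(x))$ in (\ref{transport}). We obtain
\[\iint\chi_\epsilon(x,y)(F(y)-F(x))\left(1+e^{a(\xi(x)-\xi(y))}\right)\d y\d m=0.\]
By elliptic estimates the derivatives of $\xi$ are uniformly bounded on $\X$. The terms of order $\epsilon^2$ therefore give $\int(\Delta F-a\langle\nabla F,\nabla\xi\rangle)\d m=0$. By (\ref{harmonic}), $\int\langle\nabla F,\nabla\xi\rangle\d m=0$. The same bounds show that the flow $\varphi_t$ of $-\nabla\xi$ is continuous and preserves the class of test functions. Hence $\frac{d}{dt}\int F\circ\varphi_t\d m=0$ for a dense set of continuous $F$, and $m$ is invariant.
\end{proof}

\begin{corollary}
An ergodic stationary random surface with $h(M)=2\ell(M)^2>0$ is almost surely the hyperbolic plane of curvature $-4\ell(M)^2$.
\end{corollary}
\begin{proof}
The flow of $\nabla\xi$ puts the metric in the form $dz^2+e^{2az}dx^2$, where $x$ ranges over a line or a circle. The lower bound on the injectivity radius excludes the circle.
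\end{proof}

\section{Rigidity of stationary random Hadamard manifolds}

We now combine Theorems \ref{deterministic} and \ref{measure}. The second provides typical boundary points, and the task is to decide when they are dense. We treat the reversible case in Theorem \ref{rigidity} and the case of pinched negative curvature in Theorem \ref{pinched}.

\subsection{Typical boundary points}\label{typical}

Let $M$ be an ergodic stationary random Hadamard manifold with $h(M)=2\ell(M)^2>0$. The functions $\xi$ appearing in $\X$ are convex with unit gradient, so they are Busemann functions \cite[Lemma 3.4]{BGS85}. Identify $(M,x,\xi)$ with the vector $-\nabla\xi(x)$. The flow of Theorem \ref{measure} is then the geodesic flow.

By Poincar\'e's recurrence theorem $m$-almost every vector is recurrent. After adjoining a uniformly chosen orthonormal frame, moved by parallel transport, the stable and unstable Jacobi fields define continuous matrix cocycles over a measure preserving flow. By the two-sided theorem of Oseledets, $m$-almost every vector is typical. Theorem \ref{measure} now gives a saturated Borel set $\T_0\subset\X$ of full measure, all of whose elements $(M,x,\xi_\theta)$ have $\theta$ typical.

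For a saturated Borel set $\T\subset\T_0$ of full measure put
\[\Lambda_\T(M)=\overline{\{\theta\in\partial M:(M,x,\xi_\theta)\in\T\}}.\]
This set does not depend on $x$ and is almost surely non-empty. Its points satisfy $\Delta\xi_\theta=2\ell(M)$, because $\X$ is closed. Maxima of continuous quantities over $\Lambda_\T(M)$ are universally measurable, since their strict superlevel sets are projections of Borel sets. By Theorem \ref{deterministic},
\begin{equation}\label{criterion}
\Lambda_{\T_0}(M)=\partial M\quad\text{implies that }M\text{ is symmetric.}
\end{equation}

\subsection{Reversible manifolds}

A subset of $\partial M$ is called involutive if it is invariant under the geodesic symmetry at every point of $M$. We will use the following theorem of Eberlein \cite{Ebe88}, which rests on the holonomy theorem of Berger and Simons: an irreducible Hadamard manifold whose boundary has a non-empty proper closed involutive subset is a symmetric space.

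\begin{lemma}\label{involutive}
In the setting of Section \ref{typical}, assume that $M$ is reversible. Then $\Lambda_{\T_0}(M)$ almost surely contains a non-empty closed involutive set.
\end{lemma}
\begin{proof}
Fix $\T$ as above, write $\Lambda=\Lambda_\T(M)$ and $\ell=\ell(M)$, and put
\[b(x,y)=\max_{\zeta\in\Lambda}\left(\xi_\zeta(y)-\xi_\zeta(x)\right)\le d(x,y).\]
For each $\theta\in\Lambda$, It\^o's formula shows that $\xi_\theta(\omega_t)$ is a real Brownian motion with drift $\ell$. Hence $b(\omega_0,\omega_t)/t\to\ell$ almost surely. By reversibility $b(\omega_t,\omega_0)/t\to\ell$ in probability, and so almost surely along a sequence of times.

Thus for almost every $(M,o)$ and every $\theta\in\Lambda$ there are $y_k\in M$ and $\zeta_k\in\Lambda$ with
\[\frac{\xi_\theta(y_k)}{d(o,y_k)}\to1,\qquad\frac{\xi_{\zeta_k}(y_k)}{d(o,y_k)}\to-1.\]
These functions are convex and $1$-Lipschitz. So their derivatives along the segment $[o,y_k]$ at its midpoint tend to $1$ and $-1$. Therefore
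\[\sup_{\zeta\in\Lambda}\ \sup_{y\in M}\angle_y(\theta,\zeta)=\pi.\]

As $x$ moves along a ray to $\theta$, the angle $\angle_x(\theta,\zeta)$ increases to $\sup_y\angle_y(\theta,\zeta)$ \cite[Lemma 4.2]{BGS85}. Hence the function
\[(M,x,\xi_\theta)\mapsto\max_{\zeta\in\Lambda}\angle_x(\theta,\zeta)\]
tends to $\pi$ along $m$-almost every orbit. Since $m$ is invariant, it equals $\pi$ on a Borel set $E$ of full measure. Let $\T'=\T\cap E^\sharp$. If $(M,x,\xi_\theta)\in\T'$, then the symmetry at almost every $y\in M$ sends $\theta$ into $\Lambda$. By continuity every geodesic symmetry sends $\Lambda_{\T'}(M)$ into $\Lambda_\T(M)$.

Now set $\T_{k+1}=\T_k'$. The compact sets $\Lambda_{\T_k}(M)$ decrease and are almost surely non-empty. Their intersection is the required set.
\end{proof}

\begin{theorem}\label{rigidity}
Let $M$ be a reversible ergodic stationary random Hadamard manifold. Then $h(M)=2\ell(M)^2$ if and only if $M$ is almost surely a symmetric space.
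\end{theorem}
\begin{proof}
An ergodic random manifold which is almost surely homogeneous is constant. For a fixed symmetric Hadamard manifold the equality is classical (see \cite[Section 1]{LS14}).

Conversely, assume equality. Suppose first that $M$ is almost surely irreducible of dimension at least two. If $\ell(M)=0$, Theorem \ref{measure} gives a non-constant function which is convex and harmonic. Its gradient is parallel, contradicting irreducibility. So $\ell(M)>0$ and Lemma \ref{involutive} applies. If the involutive set is proper then $M$ is symmetric by Eberlein's theorem. Otherwise it is symmetric by (\ref{criterion}).

In general we pass to the de Rham factors, as is done for compact manifolds in \cite{LS14}. By ergodicity the number $k$ of non-Euclidean irreducible factors is constant, and we may assume $k>0$. Choose one of them uniformly and point it at the projection of $o$. Brownian motion on a product has independent Brownian components, so the law of this factor is stationary and reversible (its dimension may take finitely many values).

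Decompose this law into ergodic components $N_\alpha$. They are reversible, because the invariant events of the stationary process depend only on the unpointed manifold and so are unchanged by time reversal. The entropies $h_t$ and the squared distances add over factors, and the Euclidean factor contributes nothing in the limit. Using the almost sure description of the drift, we get
\[0=h(M)-2\ell(M)^2=k\int\left(h(N_\alpha)-2\ell(N_\alpha)^2\right)\d\alpha.\]
By Theorem \ref{inequalities} the integrand vanishes almost everywhere. By the irreducible case all factors of $M$ are almost surely symmetric.
\end{proof}

\begin{corollary}\label{finitevolume}
Let $N$ be a complete manifold of finite volume and non-positive curvature, whose curvature tensor is bounded together with each of its derivatives. Then $h=2\ell^2$ on the universal cover if and only if $N$ is locally symmetric. In particular, if the universal cover is asymptotically harmonic then $N$ is locally symmetric.
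\end{corollary}
\begin{proof}
Point the universal cover $M$ at a lift of a uniform point of $N$. This gives a reversible ergodic stationary random Hadamard manifold, so Theorem \ref{rigidity} applies. If $\Delta\xi_\theta=a$ for all $\theta$, then It\^o's formula gives $\ell(M)\ge a/2$, while $\Delta r\le a+(n-1)/r$ gives $v(M)\le a$. Equality then follows from Theorem \ref{inequalities}.
\end{proof}

\subsection{Non-reversible manifolds}

Without reversibility the past of Brownian motion may always come from the same boundary point. In that case equality constrains the horospheres centered at that point only.

\begin{theorem}\label{pinched}
Let $M$ be an ergodic stationary random Hadamard manifold whose curvature lies between two negative constants. The following are equivalent:
\begin{enumerate}
\item $h(M)=2\ell(M)^2$.
\item There is a constant $a$ such that, almost surely, $\Delta\xi_\theta=a$ for some $\theta\in\partial M$.
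\item $v(M)=2\ell(M)$.
\end{enumerate}
If they hold, then either $M$ is almost surely a rank one symmetric space, or the point $\theta$ can be chosen measurably and independently of the base point.
\end{theorem}
\begin{proof}
The drift is positive because $\Delta r$ is bounded below by a positive constant. So the first condition implies the second by Section \ref{typical}. The third implies the first by Theorem \ref{inequalities}.

Assume the second condition, and let $\varphi_t$ be the flow of $-\nabla\xi_\theta$. It\^o's formula gives $\ell(M)\ge a/2$. For $y\in B_R(o)$ the triangle with vertices $o,y,\theta$ is uniformly thin. Hence $y\in\varphi_{-i}(B_C(\varphi_jo))$ for some integers $0\le i,j\le R+C$. As $\varphi_{-i}$ multiplies volume by $e^{ai}$, the volume of $B_R(o)$ is $O(R^2e^{aR})$. So $v(M)\le a\le2\ell(M)$, and Theorem \ref{inequalities} gives the third condition.

For the last claim put $\Lambda=\Lambda_{\T_0}(M)$, and consider the visual diameter of $\Lambda$ seen from the base point. By Poincar\'e recurrence, for $m$-almost every vector, this diameter is either zero or does not tend to zero in the past. By Theorem \ref{measure}, almost surely there is a $\theta$ for which this alternative holds at $-\nabla\xi_\theta(y)$ for almost every $y$.

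If $\Lambda\ne\partial M$, then for a non-empty open set of $y$ the geodesic through $y$ towards $\theta$ has its backward endpoint outside $\Lambda$. Along such a geodesic the visual diameter tends to zero in the past. Therefore $\Lambda$ is almost surely either all of $\partial M$ or a single point. Being symmetric has probability zero or one by ergodicity. If the probability is zero, then (\ref{criterion}) shows that $\Lambda$ is almost surely a single point, which is the required choice.
\end{proof}

To conclude we show that both hypotheses of Theorem \ref{rigidity} are needed.

\begin{example}\label{examples}
The metric $e^{2z}dx^2+e^{4z}dy^2+dz^2$ on $\R^3$ is homogeneous, has curvature in $[-4,-1]$, and is not symmetric. The function $z$ is a Busemann function with $\Delta z=3$, so $h=2\ell^2=9/2$ by Theorem \ref{pinched}.

The product of the hyperbolic plane with $\Sol(1,1)$ is contractible and not symmetric. It is reversible, since it has a compact quotient. By the proof of Theorem \ref{range} it satisfies $h=2\ell^2=1/2$.
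\end{example}

\end{document}
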